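\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sO}{s\mathcal{O}}
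\newcommand{\ev}{{\bar 0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Type C blocks revisited]{\boldmath Type C blocks of super category $\cO$ revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brundan and Davidson that the
half-integral blocks of category $\cO$ for $\q_n(\CC)$ form a tensor product
categorification of type C$_\infty$. The main step is a linkage principle which
keeps track of parity. It is proved by tensoring a minimal counterexample with
the natural representation. The proof needs neither the central characters of
$\q_n(\CC)$ nor quiver Hecke-Clifford superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

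This article is concerned with the supercategory $\sO$ of representations of the
Lie superalgebra $\q_n(\CC)$ which lie in the BGG category and have half-integral
weights. (For odd $n$, an extra summand $\q_1(\CC)$ is included.) The main theorem
of Brundan and Davidson \cite{BD2} states that $\sO$ splits as $\cO\oplus\Pi\cO$,
and that $\cO$ is a tensor product categorification, in the sense of Losev and
Webster \cite{LW}, of the $n$th tensor power of the natural
$\mathfrak{sp}_{2\infty}$-module. It underlies their proofs of two conjectures of
Cheng, Kwon and Wang \cite{CKW}. Our purpose is to prove the same theorem by
simpler means.

The proof in \cite{BD2} builds on the type A case treated in \cite{BD1}, and has
three parts. First, central characters show that dominant typical Verma
supermodules are projective, and a combinatorial algorithm produces all other
indecomposable projectives from these. This yields the splitting and the highest
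weight structure. Second, the functors $F_i$ and $E_i$ are constructed from two
eigenvalue calculations, and are shown to be biadjoint by computing mates. Third,
the quiver Hecke relations are imported from the isomorphism theorem of Kang,
Kashiwara and Tsuchioka \cite{KKT}, by way of quiver Hecke-Clifford superalgebras.
Brundan and Savage \cite{BS} have since developed a general framework for such
categorical actions, announcing applications to $\sO$ for a sequel. Their
construction also passes through the relations of \cite{KKT}.

We replace the first part by a brief induction. If $L(\ba)$ or its parity flip
occurs in the Verma supermodule $M(\bb)$, we apply the functor $F_i$ which raises
the first entry of $\ba$. Either the two highest weights move closer together, or
the first entry of $\bb$ is raised as well. If the latter happens twice in a row
then $a_1=b_1$, and the question descends to a Levi subalgebra. This argument gives
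the Bruhat order and the parity simultaneously, and we have not met it elsewhere.
Once it is in place, $F_i$ and $E_i$ are translation functors between sums of
blocks, so their biadjointness is automatic. Only one eigenvalue calculation
remains, and it comes down to the single identity (\ref{key}).

For the third part we claim no new method. As in \cite{BK}, \cite{Rou} and
\cite{KKT}, we rescale intertwiners, here those of Nazarov \cite{N}. However, only
the even operators between half of the eigenspaces are needed, and no isomorphism
has to be established. This makes the verification short enough to be given in full.

Apart from standard algebra and highest weight theory, the proof quotes two things:
the basic properties of category $\cO$ for a reductive Lie algebra, and the basis
theorem and center of the affine Hecke-Clifford superalgebra. Both are stated where
they are used. The article has three further sections.
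\begin{itemize}
\item In section 2, we define the Bruhat order and tensor product
categorifications.
\item In section 3, we prove the linkage principle (Theorem~\ref{linkage}). From it
we deduce the splitting, the highest weight structure, and the properties of $F_i$
and $E_i$.
\item In section 4, we check the quiver Hecke relations and obtain the main theorem
(Theorem~\ref{main}).
\end{itemize}
Our conventions agree with those of \cite{BD2}.

\section{Combinatorics}

\subsection{Bruhat order}
Let $I:=\{0,1,2,\dots\}$. The weight lattice of $\mathfrak{sp}_{2\infty}$ is
$P:=\bigoplus_{i\in I}\Z\eps_i$, with simple roots $\alpha_0:=-2\eps_0$ and
$\alpha_i:=\eps_{i-1}-\eps_i$ for $i>0$. The natural module $V$ has a basis
$\{v_b\mid b\in\Z\}$, where $v_b$ has weight $\wt(b):=\eps_{b-1}$ if $b>0$ and
$\wt(b):=-\eps_{-b}$ if $b\leq 0$. Thus
\begin{equation}\label{step}
\wt(b+1)=\wt(b)-\alpha_{|b|}\qquad(b\in\Z).
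\end{equation}

Fix $n\geq 1$. The monomial basis of $V^{\otimes n}$ is indexed by $\B:=\Z^n$.
Write $\bd_1,\dots,\bd_n$ for the unit vectors in $\B$. For $\bb\in\B$, put
$\wt_{\leq s}(\bb):=\wt(b_1)+\cdots+\wt(b_s)$ and $\wt(\bb):=\wt_{\leq n}(\bb)$.
The {\em Bruhat order} is defined by $\ba\preceq\bb$ if $\wt(\ba)=\wt(\bb)$ and
each $\wt_{\leq s}(\ba)-\wt_{\leq s}(\bb)$ is a (possibly empty) sum of simple
roots. By (\ref{step}), $\ba\preceq\bb$ implies that
$a_1+\cdots+a_s\leq b_1+\cdots+b_s$ for all $s$. Hence, $\preceq$ is an
interval-finite partial order.

We need just one property of this order. It is a counterpart of an observation in
\cite[\S2.3]{BD2}.

\begin{lemma}\label{order}
Let $k\leq t$ and $|a_k|=|b_t|$. If $\ba+\bd_k\preceq\bb+\bd_t$ then
$\ba\preceq\bb$.
\end{lemma}

\begin{proof}
By (\ref{step}), $\wt_{\leq s}(\ba)-\wt_{\leq s}(\bb)$ exceeds
$\wt_{\leq s}(\ba+\bd_k)-\wt_{\leq s}(\bb+\bd_t)$ by $\alpha_{|a_k|}$ if
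$k\leq s<t$, and equals it otherwise.
\end{proof}

\subsection{Tensor product categorifications}
A $\CC$-linear Abelian category is {\em Schurian} if its objects have finite length,
it has enough projectives and injectives, and its irreducibles have endomorphism
algebra $\CC$. It is a {\em highest weight category} with poset $(\B,\preceq)$ and
standard objects $\Delta(\bb)$ if, in addition, its irreducibles $L(\bb)$ are
indexed by $\B$ and the following hold:
\begin{itemize}
\item $\Delta(\bb)$ has head $L(\bb)$, and its other composition factors are of the
form $L(\ba)$ with $\ba\prec\bb$;
\item the projective cover of $L(\bb)$ has a filtration with $\Delta(\bb)$ at the
top and other sections of the form $\Delta(\bc)$ with $\bc\succ\bb$.
\end{itemize}

For $i,i'\in I$, introduce the polynomials
\[
q_{i,i'}(u,v)=q_{i',i}(v,u):=
\begin{cases}
0&\text{if $i'=i$,}\\
v^2-u&\text{if $i=0$ and $i'=1$,}\\
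v-u&\text{if $i>0$ and $i'=i+1$,}\\
1&\text{if $i'>i+1$.}
\end{cases}
\]
An action of the {\em quiver Hecke category} of type $\mathfrak{sp}_{2\infty}$
\cite{KL,Rou} is a strict monoidal functor from it to a category of endofunctors.
By the defining presentation, this amounts to endofunctors $F_i$ $(i\in I)$ and
natural transformations $y:F_i\Rightarrow F_i$ and
$\tau:F_{i_2}F_{i_1}\Rightarrow F_{i_1}F_{i_2}$ such that
\begin{align}
y_2\tau-\tau y_1=\tau y_2-y_1\tau&=\delta_{i_1,i_2},\label{Q1}\\
\tau^2&=q_{i_1,i_2}(y_1,y_2),\label{Q2}\\
\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1&=\delta_{i_1,i_3}\,
\frac{q_{i_1,i_2}(y_1,y_2)-q_{i_1,i_2}(y_3,y_2)}{y_1-y_3}.\label{Q3}
\end{align}
The first two relations are on $F_{i_2}F_{i_1}$, and the last is on
$F_{i_3}F_{i_2}F_{i_1}$. Factors are numbered from right to left, $y_r$ acts on the
$r$th factor, and $\tau_r$ acts on the $r$th and $(r+1)$th.

\begin{definition}\label{tpc}
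A {\em tensor product categorification} of $V^{\otimes n}$ is a highest weight
category with poset $(\B,\preceq)$, together with an action $(F_i,y,\tau)$ of the
quiver Hecke category and endofunctors $E_i$, such that:
\begin{enumerate}
\item $E_i$ is both left and right adjoint to $F_i$;
\item $F_i\Delta(\bb)$ has a filtration with one section $\Delta(\bb+\bd_t)$ for
each $t$ with $|b_t|=i$;
\item $E_i\Delta(\bb)$ has a filtration with one section $\Delta(\bb-\bd_t)$ for
each $t$ with $|b_t-1|=i$;
\item $y$ is nilpotent on $F_iM$ for every object $M$.
\end{enumerate}
\end{definition}

\section{Category $\cO$}

Tensor products obey the usual sign rule, and $\Pi$ is the parity switching
functor. Homomorphisms, isomorphisms and subquotients are even unless we say
otherwise.

\subsection{\boldmath Supercategory $\sO$}
Let $m:=\lceil n/2\rceil$, and take a superspace with even basis $u_1,\dots,u_{2m}$
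and odd basis $u_1',\dots,u_{2m}'$. Define operators on it by
\begin{align*}
e_{r,s}&:u_s\mapsto u_r,\ u_s'\mapsto u_r',&
e'_{r,s}&:u_s\mapsto u_r',\ u_s'\mapsto u_r,\\
f_{r,s}&:u_s\mapsto u_r,\ u_s'\mapsto -u_r',&
f'_{r,s}&:u_s\mapsto -u_r',\ u_s'\mapsto u_r,
\end{align*}
all other basis vectors being sent to zero. Let $\h$ be the span of $d_r:=e_{r,r}$
and $d_r':=e_{r,r}'$ for $1\leq r\leq 2m$. Let $\fn^+$ (resp.\ $\fn^-$) be the span
of the $e_{r,s}$ and $e'_{r,s}$ with $r,s\leq n$ and $r<s$ (resp.\ $r>s$). Put
$\g:=\fn^-\oplus\h\oplus\fn^+$ and $\fb:=\h\oplus\fn^+$. Then $\g$ is $\q_n(\CC)$
for even $n$, and $\q_n(\CC)\oplus\q_1(\CC)$ for odd $n$.

For $\bb\in\B$, define $\lambda_{\bb}\in\h_\ev^*$ by $\lambda_{\bb}(d_r):=b_r-\half$
for $r\leq n$, with $\lambda_{\bb}(d_{2m}):=1$ if $n$ is odd. The objects of $\sO$
are the finitely generated $\g$-supermodules which are locally finite over $\fb$
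and are sums of weight spaces for weights of the form $\lambda_{\bb}$. Its
morphisms need not be even. Keeping only the even ones gives an Abelian category
$\underline{\sO}$.

Choose square roots $\kappa_b$ of $b-\half$ for all $b\in\Z$ in such a way that
\begin{equation}\label{j}
j_b:=\kappa_b\kappa_{b+1}\quad\text{satisfies}\quad j_{-b}=j_b.
\end{equation}
(The $\kappa_b$ with $b\geq 0$ are arbitrary, and (\ref{j}) determines the rest.)
As $j_i^2=i^2-\frac14$, the numbers $\pm j_i$ $(i\in I)$ are nonzero and pairwise
distinct. Set
\[
D:=d_1'\cdots d_{2m}'\in U(\h),\qquad
\gamma_{\bb}:=(\sqrt{-1})^m\kappa_{b_1}\cdots\kappa_{b_n},
\]
and let $\epsilon$ be the operator acting as $1$ on even vectors and $-1$ on odd
vectors.

On supermodules of weight $\lambda_{\bb}$, the algebra $U(\h)$ acts through a
nondegenerate Clifford superalgebra of rank $2m$, which is a matrix superalgebra.
So these supermodules are completely reducible, and there are two irreducible ones,
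of dimension $2^m$ and exchanged by $\Pi$. The operator $D\epsilon$ commutes with
$\h$, has square $\gamma_{\bb}^2$, and changes sign under $\Pi$. We may therefore
name the irreducibles so that
\begin{equation}\label{clifford}
D\epsilon=\gamma_{\bb}\ \text{ on }V(\bb),\qquad
D\epsilon=-\gamma_{\bb}\ \text{ on }\Pi V(\bb).
\end{equation}
The {\em Verma supermodule} $M(\bb):=U(\g)\otimes_{U(\fb)}V(\bb)$ has a unique
irreducible quotient $L(\bb)$. A {\em Verma flag} is a finite filtration with
sections of the form $\Pi^pM(\bb)$ for $p\in\Z/2$.

The next lemma is standard; see \cite{B} and \cite[\S2]{BD1}. We include the
argument to keep track of parities.

\begin{lemma}\label{bgg}
The category $\underline{\sO}$ is Schurian, and its irreducibles are the pairwise
non-isomorphic supermodules $\Pi^pL(\bb)$. The projective cover $P(\ba)$ of
$L(\ba)$ has a Verma flag, with multiplicities
\[
(P(\ba):\Pi^pM(\bb))=[M(\bb):\Pi^pL(\ba)].
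\]
\end{lemma}

\begin{proof}
In the BGG category of the reductive Lie algebra $\g_\ev$, every object has finite
length and finite-dimensional weight spaces, and is a quotient of a projective with
a Verma flag \cite[Chapters 1 and 3]{H}. As $U(\g)$ is finite over $U(\g_\ev)$,
objects of $\sO$ restrict to that category, so they have finite length. The
irreducibles and their endomorphisms are read off from highest weight spaces.

Induction from $\g_\ev$ to $\g$ is exact and preserves projectives. It takes a
Verma module to a supermodule induced from a finite-dimensional $\fb$-supermodule,
and this has a Verma flag. So $P(\ba)$ exists and is a summand of an object with a
Verma flag. Summands inherit Verma flags by the usual induction \cite[\S3.7]{H}: an
irreducible $\h$-submodule of a maximal weight space generates a Verma submodule,
and the quotient again has a Verma flag.

Matrix transposition extends to an antiautomorphism $T$ of the ungraded algebra
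$U(\g)$, with $T(D)=(-1)^mD$. Let $M^\star$ be the sum of the duals of the weight
spaces of $M$, made into a supermodule using $T$ and then twisted by $\Pi^m$. By
(\ref{clifford}), $\star$ fixes $V(\bb)$. Hence, it is an exact duality on
$\underline{\sO}$ fixing each irreducible. In particular, there are enough
injectives. Finally,
\begin{align*}
[M(\bb):\Pi^pL(\ba)]&=\dim\Hom(P(\ba),\Pi^pM(\bb)^\star)\\
&=\dim\Hom_\h(P(\ba)/\fn^-P(\ba),\Pi^pV(\bb)).
\end{align*}
The last number is $(P(\ba):\Pi^pM(\bb))$, since Verma supermodules are free over
$U(\fn^-)$.
\end{proof}

\subsection{Special projective superfunctors}\label{special}
For the induction to come, we need to work with Levi subalgebras. Fix
$1\leq k\leq n$, and let $\fl_k$ be spanned by $\h$ and the $e_{r,s},e'_{r,s}$ with
$k\leq r,s\leq n$. Thus, $\fl_1=\g$ and $\fl_n=\h$. Let
$M_k(\bb):=U(\fl_k)\otimes_{U(\fb\cap\fl_k)}V(\bb)$, with irreducible quotient
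$L_k(\bb)$. In this subsection, the indices $r,s,t$ run from $k$ to $n$.

Let $U$ be the $\fl_k$-supermodule spanned by the $u_r$ and $u_r'$. It has the odd
involution $c:=\sqrt{-1}\sum_r f'_{r,r}$, which supercommutes with $\fl_k$.
Following \cite{HKS,BD1}, consider the tensor
\[
\omega:=\sum_{r,s}\left(f_{r,s}\otimes e_{s,r}-f'_{r,s}\otimes e'_{s,r}\right)
\in\End(U)\otimes\fl_k.
\]
It anticommutes with $c\otimes 1$, because $c$ anticommutes with $f_{r,s}$ and
commutes with $f'_{r,s}$. On $U\otimes U$, let $c_1:=1\otimes c$ and
$c_2:=c\otimes 1$, and let $\sigma$ be the signed flip.

\begin{lemma}\label{omega}
On $U\otimes U$, we have $\omega=(1+c_1c_2)\sigma$. For every $\fl_k$-supermodule
$M$, the action of $\omega$ is an $\fl_k$-endomorphism $x$ of $U\otimes M$.
\end{lemma}

\begin{proof}
Both $\omega$ and $(1+c_1c_2)\sigma$ commute with $c_1$, anticommute with $c_2$,
and send $u_s\otimes u_r$ to $u_r\otimes u_s+u_r'\otimes u_s'$. So they are equal.
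In particular, $\omega$ acts on $U\otimes U$ as an $\fl_k$-endomorphism. Since the
span of the $e_{r,s},e'_{r,s}$ is an ideal of $\fl_k$ acting faithfully on $U$, the
tensor $\omega$ is $\fl_k$-invariant.
\end{proof}

For $i\in I$ and an $\fl_k$-supermodule $M$ which is a sum of finite-dimensional
weight spaces, define
\[
F_iM:=\text{the generalized $j_i$-eigenspace of $x$ on $U\otimes M$}.
\]
The functor $F_i$ is exact. It commutes with $\Pi$, because $x$ commutes with
$1\otimes f$ for even or odd homomorphisms $f$. Also $c\otimes 1$ is an odd
isomorphism from $F_iM$ to the generalized $(-j_i)$-eigenspace.

The first part of the next lemma is known from \cite[Lemma 3.2]{BD1} and
\cite[\S3.3]{BD2}.

\begin{lemma}\label{verma}
Let $\bb\in\B$.
\begin{enumerate}
\item All eigenvalues of $x$ on $U\otimes M_k(\bb)$ are of the form $\pm j_i$.
Moreover, $F_iM_k(\bb)$ has a filtration with one section $M_k(\bb+\bd_t)$ for each
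$t\geq k$ with $|b_t|=i$.
\item $L_k(\bb+\bd_k)$ is a subquotient of $F_{|b_k|}L_k(\bb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_t:=\langle u_t,u_t'\rangle\otimes V(\bb)$, an $\h$-supermodule of weight
$\lambda_{\bb+\bd_t}$. Let $N_t$ be the submodule of $U\otimes M_k(\bb)$ generated
by $W_k,\dots,W_t$, with $N_{k-1}:=0$. By the tensor identity,
$N_n=U\otimes M_k(\bb)$ and $N_t/N_{t-1}$ is induced from $W_t$. For $w\in W_t$,
\[
\omega w=\sum_{r\leq t}\left(f_{r,t}\otimes e_{t,r}-f'_{r,t}\otimes e'_{t,r}\right)w.
\]
Since $e_{t,r}f_{r,t}+e'_{t,r}f'_{r,t}=0$ on $U$, the $r$th term is
$e_{t,r}\cdot(f_{r,t}\otimes 1)w+e'_{t,r}\cdot(f'_{r,t}\otimes 1)w$, where the dot
denotes the action on the tensor product. For $r<t$ this lies in $N_{t-1}$. So $x$
preserves the filtration, and its action on $N_t/N_{t-1}$ is induced by the
operator
\[
\omega_t:=f_{t,t}\otimes d_t-f'_{t,t}\otimes d_t'\quad\text{on }W_t.
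\]

Put $\mu:=b_t-\half$. The element $d_t'$ acts on $W_t$ as
$(1+\mu^{-1}e'_{t,t}\otimes d_t')(1\otimes d_t')$. Each of the other factors of $D$
acts only on $V(\bb)$, and commutes with $e'_{t,t}\otimes d_t'$. The parity operator
of $W_t$ is $f_{t,t}\otimes\epsilon$, and $e'_{t,t}f_{t,t}=-f'_{t,t}$. Therefore, on
$W_t$,
\begin{equation}\label{key}
D\epsilon=(1+\mu^{-1}e'_{t,t}\otimes d_t')(f_{t,t}\otimes D\epsilon)
=\gamma_{\bb}\,\mu^{-1}\omega_t.
\end{equation}
As $W_t$ has dimension $2^{m+1}$ and the odd automorphism $c\otimes 1$, it is
isomorphic to $V(\bb+\bd_t)\oplus\Pi V(\bb+\bd_t)$. By (\ref{clifford}) and
(\ref{key}), $\omega_t$ acts on the first summand as the scalar
\[
\mu\,\gamma_{\bb+\bd_t}/\gamma_{\bb}=\kappa_{b_t}\kappa_{b_t+1}=j_{|b_t|},
\]
and on the second as $-j_{|b_t|}$. This proves (1).

For (2), view $W_k$ as a subspace of $U\otimes L_k(\bb)$. It is killed by
$\fn^+\cap\fl_k$, and $x$ acts on it as $\omega_k$. So its summand $V(\bb+\bd_k)$
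lies in $F_{|b_k|}L_k(\bb)$, where it generates a nonzero quotient of
$M_k(\bb+\bd_k)$.
\end{proof}

\subsection{Linkage principle}
We come to the main step.

\begin{theorem}\label{linkage}
If $\Pi^pL_k(\ba)$ is a subquotient of $M_k(\bb)$, then $p=0$ and $\ba\preceq\bb$.
\end{theorem}

\begin{proof}
We use downward induction on $k$. The case $k=n$ is clear, as $M_n(\bb)=V(\bb)$.
Let $k<n$, fix $p$, and suppose that there is a counterexample $(\ba,\bb)$. Its
{\em height} $\sum_{s=1}^n\sum_{r=1}^s(b_r-a_r)$ is a nonnegative integer, because
$\lambda_{\ba}$ is a weight of $M_k(\bb)$. Take a counterexample of minimal height.

Let $i:=|a_k|$. By Lemma~\ref{verma}(2) and exactness, $\Pi^pL_k(\ba+\bd_k)$ is a
subquotient of $F_iM_k(\bb)$. By Lemma~\ref{verma}(1), it is then a subquotient of
$M_k(\bb+\bd_t)$ for some $t\geq k$ with $|b_t|=i$. Lemma~\ref{order} shows that
$(\ba+\bd_k,\bb+\bd_t)$ is another counterexample. Its height is smaller by $t-k$,
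so $t=k$. Thus, $|a_k|=|b_k|$, and $(\ba+\bd_k,\bb+\bd_k)$ is also a counterexample
of minimal height. Applying the same reasoning to it gives $|a_k+1|=|b_k+1|$. The
two equalities force $a_k=b_k$.

Now $d_k$ is central in $\fl_{k+1}$, so taking its $(b_k-\half)$-eigenspace is an
exact functor from weight supermodules over $\fl_k$ to those over $\fl_{k+1}$. By
the PBW theorem, it sends $M_k(\bb)$ to $M_{k+1}(\bb)$. Since $a_k=b_k$, it sends
$\Pi^pL_k(\ba)$ to a nonzero quotient of $\Pi^pM_{k+1}(\ba)$. So
$\Pi^pL_{k+1}(\ba)$ is a subquotient of $M_{k+1}(\bb)$. The induction hypothesis
gives $p=0$ and $\ba\preceq\bb$, a contradiction.
\end{proof}

\subsection{Blocks and translation functors}
From now on $k=1$. Let $\cO$ be the Serre subcategory of $\underline{\sO}$ generated
by all the $L(\bb)$. For $\nu\in P$, let $\cO_\nu$ be the one generated by the
$L(\bb)$ with $\wt(\bb)=\nu$.

\begin{corollary}\label{blocks}
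We have $\underline{\sO}=\bigoplus_{\nu\in P}(\cO_\nu\oplus\Pi\cO_\nu)$, and there
are no nonzero odd morphisms between objects of $\cO$. Moreover, $\cO$ is a highest
weight category with poset $(\B,\preceq)$ and standard objects $M(\bb)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{linkage}, the composition factors of $M(\bb)$ are of the form
$L(\ba)$ with $\ba\preceq\bb$, and $L(\bb)$ occurs once by consideration of the
highest weight space. By Lemma~\ref{bgg}, $P(\bb)$ has a Verma flag in which
$M(\bb)$ occurs once and the other sections are of the form $M(\bc)$ with
$\bc\succ\bb$. The top section is $M(\bb)$, as $P(\bb)$ has head $L(\bb)$. In
particular, $P(\bb)$ belongs to $\cO_{\wt(\bb)}$. Every object is a quotient of a
sum of objects $\Pi^pP(\bb)$, so the decomposition follows, and with it the
assertion about $\cO$ being a highest weight category. An odd morphism $M\to N$ is
the same as an even one $M\to\Pi N$, so it vanishes when $M$ and $N$ lie in $\cO$.
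\end{proof}

Tensoring with $U$ or $U^*$ preserves $\sO$. For $M\in\cO_\nu$, we define $E_iM$ to
be the component of $U^*\otimes M$ in $\cO_{\nu+\alpha_i}$. This extends additively
to an endofunctor $E_i$ of $\cO$.

\begin{corollary}\label{functors}
The functors $F_i$ preserve $\cO$. Together with the $E_i$, they satisfy conditions
{\rm(1)--(3)} of Definition~\ref{tpc} for $\Delta(\bb)=M(\bb)$.
\end{corollary}

\begin{proof}
Let $M\in\cO_\nu$. Its composition factors are quotients of Verma supermodules in
$\cO_\nu$. So Lemma~\ref{verma}(1), (\ref{step}) and exactness give
\[
U\otimes M=\bigoplus_{i\in I}\big(F_iM\oplus(c\otimes 1)F_iM\big),\qquad
F_iM\in\cO_{\nu-\alpha_i}.
\]
The summands $(c\otimes 1)F_iM$ lie in $\Pi\cO$. Hence, $F_iM$ is the component of
$U\otimes M$ in $\cO_{\nu-\alpha_i}$. Condition (1) follows, since $U\otimes-$ and
$U^*\otimes-$ are biadjoint on $\underline{\sO}$. Condition (2) is
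Lemma~\ref{verma}(1).

By the tensor identity, $U^*\otimes M(\bb)$ has a filtration with sections induced
from $\langle u_t,u_t'\rangle^*\otimes V(\bb)$ for $t=1,\dots,n$. This
$\h$-supermodule has dimension $2^{m+1}$ and an odd automorphism coming from $c$, so
it is $V(\bb-\bd_t)\oplus\Pi V(\bb-\bd_t)$. As
$\wt(\bb-\bd_t)=\wt(\bb)+\alpha_{|b_t-1|}$, projecting to
$\cO_{\wt(\bb)+\alpha_i}$ gives (3).
\end{proof}

\section{Categorical action}

\subsection{Intertwiners}\label{intertwiners}
Let $l=2$ or $3$. The {\em affine Hecke-Clifford superalgebra} $H$ is generated by
the polynomial algebra $A:=\CC[x_1,\dots,x_l]$, the Clifford superalgebra $C$ on
anticommuting odd involutions $c_1,\dots,c_l$, and the symmetric group $S_l$ with
basic transpositions $\sigma_r$. The relations are $wc_r=c_{w(r)}w$ for $w\in S_l$,
$c_rx_s=(-1)^{\delta_{r,s}}x_sc_r$, $\sigma_rx_s=x_s\sigma_r$ for $s\neq r,r+1$, and
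\begin{equation}\label{hecke}
x_{r+1}\sigma_r-\sigma_rx_r=1+c_rc_{r+1}.
\end{equation}
We quote the following from \cite[\S\S14.2--14.3]{K}: {\em the elements
$c_1^{p_1}\cdots c_l^{p_l}w$ with $p_r\in\{0,1\}$ and $w\in S_l$ form a basis of $H$
as a left $A$-module, and $Z:=\CC[x_1^2,\dots,x_l^2]^{S_l}$ is central in $H$.}

As observed in \cite{HKS}, $H$ acts on $U^{\otimes l}\otimes M$, naturally in
$M\in\cO$. We number the copies of $U$ from right to left. Then $S_l$ permutes them,
$c_r$ acts as $c$ on the $r$th copy, and $x_r$ acts as the endomorphism $x$ of
$U\otimes(U^{\otimes(r-1)}\otimes M)$. To check (\ref{hecke}), note that
$x_2=\sigma_1x_1\sigma_1+\omega\otimes 1$ on $U\otimes U\otimes M$ by the Leibniz
rule, and apply Lemma~\ref{omega}. The other relations are immediate from
naturality and the anticommutation of $\omega$ with $c\otimes 1$.

We complete at a maximal ideal of the center, as in \cite{L}. Fix an $S_l$-orbit
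$\Omega\subset I^l$. The points $(j_{i_1},\dots,j_{i_l})$ for $\bi\in\Omega$ all lie
over one maximal ideal $\fm$ of $Z$. Let $\widehat Z$ be the completion of $Z$ at
$\fm$, which is a power series ring, and let $\widehat H:=\widehat Z\otimes_ZH$.
This contains
\[
\widehat Z\otimes_ZA=\bigoplus_{\bz}\CC[[x_1-z_1,\dots,x_l-z_l]]1_{\bz},
\]
where $\bz$ runs over the signed permutations of the above points. For
$\bi\in\Omega$, write $1_{\bi}$ for the idempotent at $(j_{i_1},\dots,j_{i_l})$. The
summand of $U^{\otimes l}\otimes M$ on which $\fm$ acts nilpotently is an
$\widehat H$-module, and $1_{\bi}$ projects it onto $F_{i_l}\cdots F_{i_1}M$.

By the basis theorem, $\widehat H$ is free over $\widehat Z$. So it embeds into
$\widetilde H:=\Frac(\widehat Z)\otimes_ZH$, and {\em identities in $\widehat H$ may
be checked in $\widetilde H$}. The subalgebra $K:=\Frac(\widehat Z)\otimes_ZA$ is
the product of the fraction fields of the power series rings displayed above, and
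$S_l$ acts on it by permuting the $x_r$. Nazarov's intertwiners \cite{N} are
\[
\phi_r:=\sigma_r+\frac{1}{x_r-x_{r+1}}+c_rc_{r+1}\frac{1}{x_r+x_{r+1}}
\in\widetilde H.
\]
Their properties are well known, and quick to prove. Let
\[
\rho(u,v):=1-\frac{1}{(u-v)^2}-\frac{1}{(u+v)^2}.
\]

\begin{lemma}\label{phi}
We have $\phi_rf=\sigma_r(f)\phi_r$ for $f\in K$, and $\phi_r^2=\rho(x_r,x_{r+1})$.
If $l=3$ then $\phi_1\phi_2\phi_1=\phi_2\phi_1\phi_2$.
\end{lemma}

\begin{proof}
It suffices to check the first identity for $f=x_s$. There it follows from
(\ref{hecke}) and its conjugate $x_r\sigma_r-\sigma_rx_{r+1}=-1+c_rc_{r+1}$. Write
$\phi_r=\sigma_r+\xi+\eta$ for the three terms in the definition. Each anticommutes
with $c_rc_{r+1}$. Together with the first identity, this shows that $\phi_r,\xi$
and $\eta$ pairwise anticommute. Hence,
$1=\sigma_r^2=\phi_r^2+\xi^2+\eta^2$. Since $\eta^2=(x_r+x_{r+1})^{-2}$, we get the
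second identity.

For $w\in S_3$, let $\phi_w$ be the product of the $\phi_r$ along a fixed reduced
word. Then $\phi_w-w$ is a left $KC$-linear combination of shorter permutations. So
the elements $c_1^{p_1}c_2^{p_2}c_3^{p_3}\phi_w$ form a left $K$-basis of
$\widetilde H$, and $X:=\phi_1\phi_2\phi_1-\phi_2\phi_1\phi_2$ involves only those
with $w\neq(1\,3)$. We have $Xx_r=x_{4-r}X$. So the coefficient in $X$ of a basis
element indexed by $w$ is killed by $x_{4-r}\pm x_{w(r)}$ for some sign. Choosing
$r$ with $w(r)\neq 4-r$, this is a unit of $K$. Hence, $X=0$.
\end{proof}

\subsection{Quiver Hecke relations}
We use the change of variable from \cite{KKT,BD2}. For $i\in I$, define
$Y_i(x)\in\CC[[x-j_i]]$ with constant term zero by
\[
Y_0(x)=x^2+\tfrac14,\qquad (Y_i(x)+i)^2=x^2+\tfrac14\quad(i>0).
\]
Its linear coefficient is nonzero, because $j_i\neq 0$. In the next lemma, $y_r$
stands for $Y_{i_r}(x_r)$.

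\begin{lemma}\label{series}
There are series $g_{i_1,i_2}(x_1,x_2)\in\CC[[x_1-j_{i_1},x_2-j_{i_2}]]$ for
$i_1,i_2\in I$ such that $g_{i_1,i_2}(x_1,x_2)=g_{i_2,i_1}(x_2,x_1)$,
\begin{equation}\label{g}
g_{i_1,i_2}(x_1,x_2)^2\rho(x_1,x_2)
=q_{i_1,i_2}(y_1,y_2)-\frac{\delta_{i_1,i_2}}{(y_1-y_2)^2},
\end{equation}
and, when $i_1=i_2=i$, the following is also a power series:
\[
h_i(x_1,x_2):=\frac{g_{i,i}(x_1,x_2)}{x_1-x_2}-\frac{1}{y_1-y_2}.
\]
\end{lemma}

\begin{proof}
Suppose that $i_1=i_2=i$. Then $(x_1-x_2)/(y_1-y_2)$ is a symmetric unit, and
\[
R:=-(x_1-x_2)^2\rho(x_1,x_2)=1-(x_1-x_2)^2+\frac{(x_1-x_2)^2}{(x_1+x_2)^2}
\]
is a symmetric power series congruent to $1$ modulo $x_1-x_2$. Define $R^{-1/2}$ by
the binomial series, and take $g_{i,i}:=R^{-1/2}(x_1-x_2)/(y_1-y_2)$. Then
(\ref{g}) holds, and $h_i=(R^{-1/2}-1)/(y_1-y_2)$ is a power series.

Suppose that $i_1<i_2$. Substituting $x_2^2=(y_2+i_2)^2-\frac14$ gives
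\[
(x_1^2-x_2^2)^2\rho(x_1,x_2)
=\left(x_1^2+\tfrac14-(y_2+i_2+1)^2\right)\left(x_1^2+\tfrac14-(y_2+i_2-1)^2\right).
\]
The constant term of $x_1^2+\frac14$ is $i_1^2$. So $x_1^2-x_2^2$ and the first
factor on the right are units. The second factor is a unit if $i_2>i_1+1$. It is
$y_1-y_2^2$ if $(i_1,i_2)=(0,1)$, and it is $(y_1-y_2)(y_1+y_2+2i_1)$ if
$i_2=i_1+1>1$. In every case $q_{i_1,i_2}(y_1,y_2)/\rho(x_1,x_2)$ is a unit, and we
let $g_{i_1,i_2}$ be either of its square roots. The series for $i_1>i_2$ are then
defined by symmetry.
\end{proof}

Now define natural transformations $y:F_i\Rightarrow F_i$ and
$\tau:F_{i_2}F_{i_1}\Rightarrow F_{i_1}F_{i_2}$ by
\begin{equation}\label{ytau}
y:=Y_i(x),\qquad
\tau:=\pr\circ\,\sigma_1\circ g_{i_1,i_2}(x_1,x_2)
+\delta_{i_1,i_2}\,h_{i_1}(x_1,x_2).
\end{equation}
Here, $\pr$ is the projection of $U\otimes U\otimes M$ onto $F_{i_1}F_{i_2}M$ along
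the other generalized eigenspaces of $x_1$ and $x_2$. These formulae make sense,
and $y$ is nilpotent on $F_iM$, because $x-j_i$ is nilpotent on this supermodule of
finite length.

\begin{theorem}\label{klr}
The natural transformations {\rm(\ref{ytau})} satisfy {\rm(\ref{Q1})--(\ref{Q3})}.
\end{theorem}

\begin{proof}
Work in $\widetilde H$, for an arbitrary orbit $\Omega$. For $r\neq s$, define
elements of $K$ by the following sums over $\bi\in\Omega$:
\begin{align*}
y_r&:=\sum_{\bi}Y_{i_r}(x_r)1_{\bi},&
g_{rs}&:=\sum_{\bi}g_{i_r,i_s}(x_r,x_s)1_{\bi},\\
q_{rs}&:=\sum_{\bi}q_{i_r,i_s}(y_r,y_s)1_{\bi},&
a_{rs}&:=\sum_{\bi\,:\,i_r=i_s}\frac{1_{\bi}}{y_s-y_r}.
\end{align*}
The group $S_l$ acts on these by permuting the subscripts, and $g_{rs}=g_{sr}$,
$q_{rs}=q_{sr}$, $a_{rs}=-a_{sr}$. Put $\psi_r:=\phi_rg_{r,r+1}$. By
Lemmas~\ref{phi} and~\ref{series},
\begin{equation}\label{psi}
\psi_rf=\sigma_r(f)\psi_r\quad(f\in K),\qquad
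\psi_r^2+a_{r,r+1}^2=q_{r,r+1},\qquad
\psi_1\psi_2\psi_1=\psi_2\psi_1\psi_2.
\end{equation}
For the last of these, both sides equal $\phi_1\phi_2\phi_1g_{12}g_{13}g_{23}$.

Since $c_rc_{r+1}$ changes the signs of two eigenvalues, we have
$1_{\bi'}c_rc_{r+1}1_{\bi}=0$ for all $\bi,\bi'\in\Omega$. Hence,
\[
\phi_r1_{\bi}=1_{\sigma_r\bi}\,\phi_r1_{\bi}
=1_{\sigma_r\bi}\,\sigma_r1_{\bi}+\frac{\delta_{i_r,i_{r+1}}}{x_r-x_{r+1}}1_{\bi}.
\]
Comparing with (\ref{ytau}), we see that
\[
\tau_r:=\psi_r+a_{r,r+1}
\]
belongs to $\widehat H$, and that it acts on $F_{i_l}\cdots F_{i_1}M$ as the natural
transformation of the same name. So it suffices to verify the relations for these
elements.

Relation (\ref{Q1}) follows from
$y_2\tau_1-\tau_1y_1=\tau_1y_2-y_1\tau_1=(y_2-y_1)a_{12}$. As $\psi_1$ anticommutes
with $a_{12}$, we have $\tau_1^2=\psi_1^2+a_{12}^2=q_{12}$, which is (\ref{Q2}). For
(\ref{Q3}), expand and move all coefficients to the left:
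\begin{align*}
\tau_1\tau_2\tau_1={}&\psi_1\psi_2\psi_1+a_{23}\psi_1\psi_2+a_{12}\psi_2\psi_1\\
&+a_{12}(a_{23}-a_{13})\psi_1+a_{12}a_{13}\psi_2+a_{13}\psi_1^2+a_{12}^2a_{23},\\
\tau_2\tau_1\tau_2={}&\psi_2\psi_1\psi_2+a_{23}\psi_1\psi_2+a_{12}\psi_2\psi_1\\
&+a_{13}a_{23}\psi_1+a_{23}(a_{12}-a_{13})\psi_2+a_{13}\psi_2^2+a_{12}a_{23}^2.
\end{align*}
We have $a_{12}a_{23}=a_{13}(a_{12}+a_{23})$. Indeed, this is a partial fraction
identity at $1_{\bi}$ when $i_1=i_2=i_3$, and both sides vanish at the other
idempotents. So the coefficients of $\psi_1$ and of $\psi_2$ agree in the two
expansions, and (\ref{psi}) gives
\[
\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1
=a_{13}\left(\psi_2^2+a_{23}^2-\psi_1^2-a_{12}^2\right)=a_{13}(q_{32}-q_{12}).
\]
This is (\ref{Q3}).
\end{proof}

\subsection{The main categorification theorem}
We have now proved every part of the main theorem of \cite[\S3.5]{BD2}.

\begin{theorem}[Brundan--Davidson]\label{main}
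The supercategory $\sO$ splits as $\cO\oplus\Pi\cO$. The category $\cO$, with the
Verma supermodules $M(\bb)$ as its standard objects, is a tensor product
categorification of the $\mathfrak{sp}_{2\infty}$-module $V^{\otimes n}$.
\end{theorem}

\begin{proof}
Corollary~\ref{blocks} gives the splitting and the highest weight structure.
Theorem~\ref{klr} gives the action of the quiver Hecke category. Conditions (1)--(3)
of Definition~\ref{tpc} are Corollary~\ref{functors}, and condition (4) was noted
after (\ref{ytau}).
\end{proof}

\end{document}
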